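\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\OO}{\mathcal O}
\newcommand{\CC}{\mathcal C}
\newcommand{\NN}{\mathcal N}
\newcommand{\WW}{\mathcal W}
\newcommand{\YY}{\mathcal Y}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathbb L}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sha}{Sha}

\title{A lifting of an elliptic surface with $H^1(\OO)=0$\\ to characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

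\begin{document}
\maketitle

\begin{abstract}
We prove that an elliptic surface $X$ with $H^1(X,\OO_X)=0$, over an algebraically closed field of any positive characteristic, has a smooth projective lifting to characteristic zero. The fibration need not have a section, and it may have multiple fibers whose multiplicities are divisible by the characteristic. The fibration, the multiple fibers and any one sufficiently ample line bundle can be lifted together with the surface. As an application, in characteristic at least 5, every smooth projective surface with $H^1(X,\OO_X)=0$ which is not of general type lifts to characteristic zero.
\end{abstract}

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$, with ring of Witt vectors $W$. A \emph{projective lifting} of a smooth projective variety $X/k$ is a smooth projective scheme with special fiber $X$ over a discrete valuation ring which is a finite extension of $W$. Every curve has a projective lifting, and so does every K3 surface (\cite{De}). For Enriques surfaces we refer to \cite{La} and \cite{Lie}. On the other hand, there are surfaces of general type in every characteristic which do not lift (\cite{Va}).

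An \emph{elliptic surface} is a smooth projective surface $X$ with a morphism $f:X\to C$ to a smooth curve, whose generic fiber is a smooth geometrically connected curve of genus one. If $p\geq5$, every surface of Kodaira dimension one is elliptic. A multiple fiber of $f$ is \emph{wild} if $R^1f_*\OO_X$ has torsion at the corresponding point, and \emph{tame} otherwise. The multiplicity of a tame fiber may be divisible by $p$.

Katsura and Ueno studied liftings of elliptic surfaces and asked whether they always exist (\cite{KU}). Seiler studied the deformations of Weierstrass models, that is, the case where $f$ has a section (\cite{Se}). Partsch found non-liftable elliptic fiber bundles in characteristics 2 and 3. He also found elliptic fibrations whose liftability is equivalent to Oort's conjecture on automorphisms of curves (\cite{Pa}). An elliptic fiber bundle has $H^1(X,\OO_X)\neq0$. We answer the question of Katsura and Ueno for all the surfaces with $H^1(X,\OO_X)=0$. Equivalently, these are the elliptic surfaces over $\PP^1$ with $\chi(\OO_X)>0$ and without wild fibers.

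\medskip
\noindent\textbf{Theorem 4.5.} Let $f:X\to\PP^1$ be a relatively minimal elliptic surface over $k$ with $H^1(X,\OO_X)=0$. Let $L$ be a very ample line bundle with $H^1(X,L)=H^2(X,L)=0$. Then $X$ has a projective lifting to which $f$ and $L$ extend. The multiple fibers extend with the same multiplicities.

\medskip
\noindent\textbf{Corollary 4.6.} Let $X$ be a smooth projective surface over $k$ with $H^1(X,\OO_X)=0$. If $X$ is elliptic, or if $p\geq5$ and $X$ is not of general type, then $X$ has a projective lifting.

\medskip
The main difficulty is in the $p$-primary part of the Tate--Shafarevich group. The surface $X$ is a twist of its Jacobian fibration $J$, and the twists of order $p$ of a fixed $J$ can move in a family of positive dimension. This happens already for supersingular K3 surfaces (\cite{Ar}). In characteristic zero a fixed Jacobian has only finitely many locally trivial twists of order $p$. So one cannot lift $J$ arbitrarily and then lift the twist.

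As in Deligne's proof for K3 surfaces, we compare the dimension of a deformation space over $W$ with that of its special fiber. In our case a polarization imposes $h^2(\OO_X)$ equations rather than one, and the special fiber has to be bounded by a global argument. Let $u$ be the dimension of the part of $H^2(J,\OO_J)$ on which the Frobenius is nilpotent. We show that the locally trivial twists of $J$ of a given order depend on at most $u$ parameters, while the Jacobians with a given value of $u$ form a locus of codimension at least $u$. Each multiple fiber adds at most one parameter. This is its position if the Jacobian is smooth there, and its local invariant otherwise.

Our method does not treat wild fibers or bases of positive genus, and it gives no bound for the ramification of the lifting.

\section{Deformation of an elliptic surface}

We say an elliptic surface $f:X\to\PP^1$ over a perfect field $\kappa$ is \emph{admissible} if it is geometrically relatively minimal and $H^1(X,\OO_X)=0$. We put $\chi=\chi(\OO_X)\geq1$. By the Leray spectral sequence $R^1f_*\OO_X$ has no global sections, so it is torsion free and
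$$R^1f_*\OO_X\simeq\OO(-\chi).$$
Let $F$ be the class of a fiber and let $m_1F_1,\dots,m_rF_r$ be the geometric multiple fibers. Since they are tame, the canonical bundle formula (\cite{BM2}, Theorem 2) reads
\begin{equation}\label{can}
K_X\sim(\chi-2)F+\sum_i(m_i-1)F_i .
\end{equation}

For $c\geq1$, let
$$\WW_c=\bigoplus_{i=1,2,3,4,6}H^0(\PP^1,\OO(ic)),$$
an affine space of dimension $16c+5$. We regard $w=(a_i)\in\WW_c$ as the equation
$$y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6 .$$
We say $w$ is \emph{minimal} if it defines an elliptic curve over $\kappa(t)$ and is a minimal equation at every point of $\PP^1$. The substitutions
$$x\mapsto\lambda^2x+\rho,\qquad y\mapsto\lambda^3y+\lambda^2\sigma x+\tau,$$
where $\lambda\in\Gm$ and $\sigma,\rho,\tau$ are forms of degrees $c,2c,3c$, form a connected group $\Gamma_c$ of dimension $6c+4$ acting on $\WW_c$.

\begin{lem}\label{neron}
Let $X$ be admissible, let $E$ be the Jacobian of its generic fiber and let $\NN$ be the N\'eron model of $E$ over $\PP^1$. Then $\Pic^0_{X/\PP^1}$ is a smooth algebraic group space, and the homomorphism $\Pic^0_{X/\PP^1}\to\NN$ induces an isomorphism of Lie algebras. The curve $E$ has an equation in $\WW_\chi(\kappa)$, and every such equation is minimal.
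\end{lem}

\begin{proof}
Since $R^1f_*\OO_X$ is locally free, $f$ is cohomologically flat. Hence the Picard functor is an algebraic space, and it is smooth because the fibers are curves (\cite{BLR}, 8.3 and 8.4). By \cite{LLR}, Theorem 3.1, the kernel and the cokernel of $R^1f_*\OO_X\to\Lie\NN$ have the same length at each closed point. The kernel is a torsion sheaf, so both vanish. Thus $\Lie\NN\simeq\OO(-\chi)$, and the minimal Weierstrass model is given by an element of $\WW_\chi(\kappa)$. Any equation of $E$ in $\WW_\chi(\kappa)$ has a discriminant of the minimal degree $12\chi$, so it is minimal.
\end{proof}

Now fix $X/k$ and $L$ as in Theorem 4.5, and put
$$n=L\cdot F,\qquad N+1=h^0(X,L).$$
Let $\HH$ be the scheme over $\Z$ which parametrizes the following data.
\begin{enumerate}
\item A smooth geometrically connected surface $X'\subset\PP^N\times\PP^1$ with $H^1(X',\OO_{X'})=0$, such that the second projection $f'$ is an elliptic fibration. We require that the first projection is an embedding by the complete linear system of a line bundle $L'$ without higher cohomology.
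\item Distinct points $x_1,\dots,x_r$ of $\PP^1$, and effective Cartier divisors $F_i'$ on $X'$ with $m_iF_i'=f'^*(x_i)$.
\end{enumerate}
We also require that the numbers $\chi(\OO_{X'})$, $K_{X'}^2$, $L'^2$, $L'\cdot K_{X'}$ and the degree of $L'$ on a fiber are the same as for $(X,L)$. Then $\HH$ is locally closed in a product of $(\PP^1)^r$ and of Hilbert schemes with fixed Hilbert polynomials, so it is of finite type. A basis of $H^0(X,L)$ gives a point $h\in\HH(k)$.

Each surface $X'$ parametrized by $\HH$ is relatively minimal, because $K_{X'}^2=0$. So it is admissible. The multiplicity of its fiber over $x_i$ is a multiple of $m_i$. By \eqref{can}, the number $L'\cdot K_{X'}$ determines the sum of $1-1/m$ over the multiplicities $m$ of all the multiple fibers. It follows that the multiple fibers of $X'$ are exactly the $m_iF_i'$, with multiplicities $m_i$. We set
$$d=10\chi+r+(N+1)^2 .$$

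\begin{prop}\label{lower}
The complete local ring $R$ of $\HH_W$ at $h$ has a presentation
$$R\simeq W[[t_1,\dots,t_a]]/(g_1,\dots,g_b),\qquad a-b\geq d.$$
\end{prop}

\begin{proof}
Let $\Lambda$ be the complete local ring of $(\PP^1_W)^r$ at $(x_1,\dots,x_r)$. Let $\CC$ be the stack obtained from $\PP^1_\Lambda$ by taking the $m_i$-th root of the $i$-th universal section for each $i$. So, with $\Theta=[\mathbb A^1/\Gm]$,
$$\CC=\PP^1_\Lambda\times_{\Theta^r}\Theta^r,$$
where the map $\Theta^r\to\Theta^r$ is the $m_i$-th power on the $i$-th factor. This is a smooth algebraic stack over $\Lambda$, also when $p$ divides some $m_i$. Giving the divisors $F'_i$ is the same as giving a factorization of $f'$ through $\CC$.

We put $\YY=\CC\times\PP^N$, and write $g:X\to\CC_k$ and $\iota:X\to\PP^N$ for the given maps. On Artin local $\Lambda$-algebras, $R$ represents the flat deformations of $X$ together with its morphism to $\YY$. This functor has tangent space $T^1$ and obstruction space $T^2$, where
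$$T^i=\Ext^i(\LL_{X/\YY_k},\OO_X)$$
and $\LL$ is the cotangent complex (\cite{Il}, III.2; for a morphism from a scheme to a stack see \cite{Ol}, Theorem 1.1). So $R$ has a presentation with $a=r+\dim T^1$ and $b\leq\dim T^2$.

The complexes $\LL_{X/\YY_k}$ and $\LL_{X/\CC_k}$ are perfect of amplitude $[-1,0]$. Hence $T^i=0$ unless $0\leq i\leq3$. There is an exact sequence
$$H^2(X,\iota^*T_{\PP^N})\to T^3\to\Ext^3(\LL_{X/\CC_k},\OO_X).$$
The first term vanishes by the Euler sequence, since $H^2(X,L)=0$. The last term is $H^2$ of the sheaf $\mathcal Ext^1(\LL_{X/\CC_k},\OO_X)$. This sheaf is supported on finitely many fibers, so the last term also vanishes. Therefore $T^3=0$ and
$$\dim T^1-\dim T^2\ \geq\ \chi\big((g^*\LL_{\CC_k})^\vee\big)+\chi(\iota^*T_{\PP^N})-\chi(T_X).$$
By the description of $\CC$ as a fiber product, the class of $(g^*\LL_{\CC_k})^\vee$ in $K_0(X)$ is
$$[\OO(2F)]+\sum_i\big([\OO(F_i)]-[\OO(m_iF_i)]\big).$$
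Each line bundle here has Euler characteristic $\chi$, so the first term is $\chi$. The second term is $(N+1)^2-\chi$. By the Riemann--Roch theorem, $\chi(T_X)=2K_X^2-10\chi=-10\chi$. Hence $\dim T^1-\dim T^2\geq10\chi+(N+1)^2$.
\end{proof}

\section{Frobenius on a Weierstrass surface}

In this section we work over $\bar\F_p$ and its finite subfields. Let $A\in\F_p[a_1,a_2,a_3,a_4,a_6]$ be the Hasse invariant of the universal Weierstrass cubic. It is homogeneous of weight $p-1$, where $a_i$ has weight $i$. For any $w\in\WW_c$, we have a Frobenius linear operator
$$\Phi_w:H^1(\PP^1,\OO(-c))\to H^1(\PP^1,\OO(-c)),\qquad\eta\mapsto A(w)\eta^p$$
on a space of dimension $c-1$. This space is the direct sum of a part on which $\Phi_w$ is bijective and a part on which it is nilpotent. Let $u(w)$ be the dimension of the nilpotent part. The set
$$\WW_c(e)=\{w\in\WW_c\ :\ u(w)\geq e\}$$
is closed, since it is defined by a rank condition on the $c$-th iterate of $\Phi_w$.

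Assume $w$ is minimal, and let $J$ be the minimal resolution of the Weierstrass surface. The Weierstrass surface has only rational double points. So $H^1(J,\OO_J)=0$, and $\Phi_w$ is the Frobenius of $H^2(J,\OO_J)$. Although we need the next proposition only for minimal equations, its proof uses the non-minimal ones.

\begin{prop}\label{strata}
Every component of $\WW_c(e)$ has codimension at least $e$ in $\WW_c$.
\end{prop}

\begin{proof}
We may assume $1\leq e\leq c-1$. Put $c_0=c-e+1$.

First we find a non-zero $w_0\in\WW_{c_0}$ with $u(w_0)=0$. Let $b=(b_i)$ be an equation of an ordinary elliptic curve over $\bar\F_p$. Let $\delta$ be a form of degree $c_0$ whose divisor $D$ is reduced, and put $w_0=(b_i\delta^i)$. Then $A(w_0)=A(b)\delta^{p-1}$ and $A(b)\neq0$. Multiplication by $\delta$ identifies $\OO(-c_0)$ with the ideal of $D$. Under this identification, $\Phi_{w_0}$ is $A(b)$ times the Frobenius of
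$$H^1(\PP^1,\OO(-D))=H^0(D,\OO_D)/\bar\F_p .$$
This is bijective because $D$ is reduced.

Write $w_0=(a_i)$ and consider the morphism
$$\psi:H^0(\PP^1,\OO(e-1))\to\WW_c,\qquad s\mapsto(s^ia_i).$$
It is equivariant for the scalar action of $\Gm$ on the source and the action with weights $i$ on the target, and $\psi^{-1}(0)=\{0\}$. So $\psi$ is finite, and its image $B$ is an irreducible closed subset of dimension $e$.

Let $s\neq0$ and $w=\psi(s)$. Since $A(w)=s^{p-1}A(w_0)$, we have
$$\Phi_{w_0}(s\eta)=s\,\Phi_w(\eta).$$
The map $s:H^1(\OO(-c))\to H^1(\OO(-c_0))$ is surjective, and its kernel has dimension $e-1$. As $\Phi_{w_0}$ is bijective, this kernel contains the nilpotent part of $\Phi_w$. Hence $u(w)\leq e-1$, and
$$B\cap\WW_c(e)=\{0\}.$$
Each component of $\WW_c(e)$ is stable under $\Gm$, so it contains $0$. Two irreducible closed subsets of an affine space which meet in a single point have dimensions adding up to at most that of the space. This gives the bound.
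\end{proof}

\begin{lem}\label{sha}
Let $\F$ be a finite field, and let $w\in\WW_c(\F)$ be a minimal equation of an elliptic curve $E$ over $\F(t)$. For a fixed $n$, as $\F_q$ runs over the finite extensions of $\F$,
$$\#\Sha(E/\F_q(t))[n]=O(q^{u(w)}).$$
\end{lem}

\begin{proof}
Let $\pi:J\to\Spec\F$ be as above. Since $J\to\PP^1$ has a section, the Tate--Shafarevich group $\Sha(E/\F_q(t))$ is isomorphic to $\Br(J_{\F_q})$ (\cite{Gr}, \S4). So its $n$-torsion is a quotient of the flat cohomology group $H^2(J_{\F_q},\mu_n)$.

The fppf sheaf $G=R^2\pi_*\mu_n$ is represented by a group scheme of finite type over $\F$. This is Theorem 3.1 of \cite{Ar}, and a proof is given in \cite{BO}. The Picard scheme of $J$ is \'etale, so $R^1\pi_*\mu_n$ is finite \'etale. Since $H^2(\F_q,\mu_n)=0$, the Leray spectral sequence shows that the kernel of $H^2(J_{\F_q},\mu_n)\to G(\F_q)$ has bounded order. Thus it is enough to prove $\dim G\leq u(w)$.

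We pass to $\bar\F_p$. For an Artin local $\bar\F_p$-algebra $S$ with residue field $\bar\F_p$, the same spectral sequence gives $G(S)=H^2(J_S,\mu_n)$. Also $\Pic(J_S)=\Pic(J)$. By the Kummer sequence, the completion of $G$ at the origin is the kernel of $n$ on the formal Brauer group $\widehat{\Br}_J$.

The group $\widehat{\Br}_J$ is a smooth formal group with Cartier module $M=H^2(J,W\OO_J)$, and $M/VM=H^2(J,\OO_J)$ compatibly with the Frobenius (\cite{AM}). The part of $M$ on which the Frobenius is bijective is a direct factor, and it corresponds to a formal torus. Therefore
$$\widehat{\Br}_J\simeq\widehat{\mathbb G}_m^{\,c-1-u(w)}\times G',\qquad\dim G'=u(w).$$
The kernel of $n$ on the first factor is finite, so $\dim G\leq u(w)$.
\end{proof}

\section{Lifting of an elliptic surface}

We bound the dimension of $\HH_{\F_p}$ by counting points. Let $X'$ be an admissible surface over $\F_q$, let $K=\F_q(t)$, and let $E$ and $\NN$ be as in Lemma \ref{neron}. The generic fiber of $X'$ has a class $\xi\in H^1(K,E)$. This class determines $X'$, which is the minimal regular model of its generic fiber. For a place $v$ of $K$, we denote the completion, its ring of integers and its residue field by $K_v$, $\OO_v$ and $k_v$. Let $\xi_v$ be the image of $\xi$ in $H^1(K_v,E)$.

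We use two facts on the Tate pairing
$$H^1(K_v,E)\times E(K_v)\to\Br(K_v)=\mathbb Q/\Z .$$
First, it embeds $H^1(K_v,E)$, including its $p$-primary part, in the character group of $E(K_v)$ (\cite{Mi}, III.7.8). Second, $\langle\xi_v,P\rangle$ is, up to sign, the obstruction to representing $P$ by a line bundle on $X'_{K_v}$ (\cite{Li1}, \cite{Li2}). The relation between multiple fibers and local duality is studied in much greater detail in \cite{BT}. We need only the following.

\begin{lem}\label{local}
The character of $E(K_v)=\NN(\OO_v)$ defined by $\xi_v$ factors through $\NN(k_v)$. If the geometric fibers of $X'$ over $v$ are not multiple, then $\xi_v$ lies in a subgroup, depending only on $E$ and $v$, whose order is at most the number of geometric components of $\NN_{k_v}$.
\end{lem}

\begin{proof}
Let $P\in\NN(\OO_v)$ reduce to zero. By Lemma \ref{neron}, the map $\Pic^0_{X'/\PP^1}\to\NN$ is \'etale along the zero section. So $P$ lifts to an $\OO_v$-point of $\Pic^0_{X'/\PP^1}$. Since $\Br(\OO_v)=\Br(k_v)=0$, this point is represented by a line bundle on $X'_{\OO_v}$. Hence $\langle\xi_v,P\rangle=0$.

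A geometric fiber which is not multiple has a component of multiplicity one. In that case $X'_{K_v}$ has a point over an unramified extension, so $\xi_v$ is unramified. The group of unramified classes is $H^1(k_v,\pi_0(\NN_{k_v}))$ (\cite{Mi}, I.3.8), and the second claim follows.
\end{proof}

\begin{lem}\label{bundles}
Let $X'$ be a surface occurring in $\HH(\F_q)$. Up to the automorphisms of $X'$ over $\PP^1$, the number of ample line bundles $L'$ on $X'$ with $L'\cdot F=n$ and $L'^2=L^2$ is at most $C\cdot\#(E(K)/nE(K))$. Here $C$ depends only on $\chi$, $n$ and the $m_i$.
\end{lem}

\begin{proof}
The restriction of $L'$ to the generic fiber is a $K$-point of $\Pic^n_{X'_K}$, which is a torsor under $E$. The translation by $P\in E(K)$ extends to an automorphism of $X'$, and it changes this point by $\pm nP$. So it suffices to bound the number of $L'$ with a given restriction to the generic fiber. Since $\Pic(X')$ injects into $\Pic(X'_{\bar\F_p})$, we may do this over $\bar\F_p$.

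The Picard number of $X'$ is at most $b_2=12\chi-2$. Hence the total number of components of the reducible fibers is bounded. The degree of $L'$ on each of them lies between $1$ and $n$, so we may also fix these degrees. Then two choices of $L'$ differ by a vertical divisor which has degree zero on every component of every fiber. Such a divisor is linearly equivalent to
$$jF+\sum_ij_iF_i',\qquad j\in\Z,\quad 0\leq j_i<m_i .$$
The two bundles have the same self-intersection only if $j+\sum j_i/m_i=0$. This leaves at most $m_1\cdots m_r$ choices.
\end{proof}

\begin{prop}\label{count}
Let $\F$ be a finite field and let $w\in\WW_\chi(\F)$ be a minimal equation of an elliptic curve $E$, all of whose places of bad reduction are $\F$-rational. For a finite extension $\F_q$ of $\F$, let $\HH_E(\F_q)$ be the set of points of $\HH(\F_q)$ whose Jacobian is isomorphic to $E$ over $\F_q(t)$. Then
$$\#\HH_E(\F_q)=O\big(q^{\,u(w)+r+(N+1)^2-1}\big).$$
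\end{prop}

\begin{proof}
All the implied constants below are independent of $q$. Let $\Sigma$ be the set of bad places of $E$. A point of $\HH_E(\F_q)$, with a choice of the isomorphism, gives points $x_1,\dots,x_r\in\PP^1(\F_q)$ and a class $\xi\in H^1(K,E)$. This class is killed by $n$.

We first count the possibilities for the points $x_i$ and the local classes $(\xi_v)_v$, using Lemma \ref{local}. If $v$ is not one of the $x_i$, then $\xi_v=0$ for $v\notin\Sigma$, and there are $O(1)$ possibilities for $v\in\Sigma$. If $v=x_i$, then $\xi_v$ is determined by a character of $\NN(k_v)/n\NN(k_v)$, and $k_v=\F_q$. There are two cases.
\begin{enumerate}
\item If $x_i\notin\Sigma$, there are at most $q+1$ choices of $x_i$. The fiber $\NN_{k_v}$ is an elliptic curve, so there are at most $n^2$ choices of $\xi_v$.
\item If $x_i\in\Sigma$, there are $O(1)$ choices of $x_i$, and at most $\#\NN(k_v)=O(q)$ choices of $\xi_v$.
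\end{enumerate}
In either case the index $i$ contributes $O(q)$. The local classes determine $\xi$ up to $\Sha(E/K)[n]$. So by Lemma \ref{sha} there are $O(q^{u(w)+r})$ possibilities for $(x_1,\dots,x_r,\xi)$. These data determine $X'\to\PP^1$ and the divisors $F'_i$.

The group $E(\bar\F_p(t))$ is finitely generated, because it is a subquotient of $\Pic(J_{\bar\F_p})$ and $H^1(J,\OO_J)=0$. So $E(K)/nE(K)$ has bounded order. By Lemma \ref{bundles} there are $O(1)$ possibilities for $L'$ up to automorphisms. Finally, the embeddings by the complete linear system of $L'$ form one orbit of $\mathrm{PGL}_{N+1}(\F_q)$, which has at most $q^{(N+1)^2-1}$ elements.
\end{proof}

\begin{prop}\label{upper}
We have $\dim\HH_{\F_p}\leq d$.
\end{prop}

\begin{proof}
Let $Z$ be an irreducible component of $\HH_{\bar\F_p}$ with its reduced structure. By Lemma \ref{neron}, the Jacobian attached to the geometric generic point of $Z$ has an equation in $\WW_\chi$. We spread out this equation and its isomorphism with the Jacobian. This gives an irreducible variety $Z'$, a quasi-finite dominant morphism $Z'\to Z$ and a morphism $\alpha:Z'\to\WW_\chi$ with the following property. Over an open subset of $Z'\times\PP^1$ which maps onto $Z'$, the cubic defined by $\alpha$ is an elliptic curve isomorphic to the relative Jacobian. Consider
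$$\beta:Z'\times\Gamma_\chi\to\WW_\chi,\qquad(z,\gamma)\mapsto\gamma\cdot\alpha(z).$$
Choose a closed point $w$ in the image for which $u(w)$ is as small as possible. It is a minimal equation by Lemma \ref{neron}. Let $E$ be the corresponding elliptic curve and put $Y=\beta^{-1}(w)$. The image of $\beta$ lies in $\WW_\chi(u(w))$, so Proposition \ref{strata} gives
\begin{equation}\label{fiber}
\dim Y\ \geq\ \dim Z+(6\chi+4)-(16\chi+5-u(w)).
\end{equation}

There are only finitely many isomorphisms between two elliptic curves, so the morphism $Y\to\HH_{\bar\F_p}$ is quasi-finite. Its fibers therefore have bounded cardinality. Choose a finite field $\F$ over which all these data, the components of $Y$ and the bad places of $E$ are defined. For each finite extension $\F_q$ of $\F$, the image of $Y(\F_q)$ lies in $\HH_E(\F_q)$. By Proposition \ref{count} and the Lang--Weil estimate,
$$\dim Y\leq u(w)+r+(N+1)^2-1 .$$
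When we combine this with \eqref{fiber}, the term $u(w)$ cancels and we get $\dim Z\leq10\chi+r+(N+1)^2=d$.
\end{proof}

\begin{thm}\label{main}
Let $f:X\to\PP^1$ be a relatively minimal elliptic surface over $k$ with $H^1(X,\OO_X)=0$. Let $L$ be a very ample line bundle with $H^1(X,L)=H^2(X,L)=0$. Then $X$ has a projective lifting to which $f$ and $L$ extend. The multiple fibers extend with the same multiplicities.
\end{thm}

\begin{proof}
Take the presentation of $R$ in Proposition \ref{lower}. By Proposition \ref{upper},
$$\dim R/pR\leq d\leq a-b .$$
So $g_1,\dots,g_b,p$ is a regular sequence in $W[[t_1,\dots,t_a]]$. In particular $R$ is a complete intersection and $p$ is not a zero divisor in $R$. Extend $p$ to a system of parameters $p,y_1,\dots,y_d$ of $R$. Then $R/(y_1,\dots,y_d)$ is finite and flat over $W$. Let $V$ be the normalization of its quotient by a minimal prime. It is a discrete valuation ring, finite over $W$, with residue field $k$. The local homomorphism $R\to V$ is a $V$-point of $\HH$ which reduces to $h$. The corresponding surface in $\PP^N_V\times\PP^1_V$, with its divisors $F'_i$, is the required lifting.
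\end{proof}

\begin{cor}\label{all}
Let $X$ be a smooth projective surface over $k$ with $H^1(X,\OO_X)=0$. If $X$ is elliptic, or if $p\geq5$ and $X$ is not of general type, then $X$ has a projective lifting.
\end{cor}

\begin{proof}
A closed point of a surface extends to a section of any projective lifting, and the blow-up of this section lifts the blow-up of the point. Blowing up does not change $H^1(X,\OO_X)$. So in the elliptic case we may assume $X$ is relatively minimal. The base is $\PP^1$, because $H^1(C,\OO_C)$ injects into $H^1(X,\OO_X)$, and Theorem \ref{main} applies.

In the second case we may assume $X$ is minimal. By the classification of surfaces (\cite{Mu}, \cite{BM2}, \cite{BM3}), $X$ is then $\PP^2$, a Hirzebruch surface, a K3 surface, an Enriques surface or a surface of Kodaira dimension one. The first two are defined over $\Z$, and a K3 surface has a projective lifting by \cite{De}. The last two have a fibration of genus one, which is elliptic since $p\geq5$.
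\end{proof}

\begin{rem}
The proof of Theorem \ref{main} applies at every geometric point of $\HH$ in positive characteristic. So at all these points the parameter scheme $\HH$ is flat over $\Z$ and is a local complete intersection of relative dimension $d$.
\end{rem}

\end{document}
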